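# Shallow radial Bragg resonators in a suspended membrane for atom-light interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surface roughness limits the cooperativity $C$ of an atom trapped near a resonator on a photonic chip. For cesium 100 nm above a silicon nitride microring, Chang *et al.* projected an optimized $C\approx46$ with as-grown roughness and $C\approx536$ with polished surfaces. Here we show that a different geometry exceeds both values with the same material, atom-surface distance and roughness parameters. Shallow concentric grooves on the underside of an 88 nm membrane focus a guided wave onto the atom. We give a chirped groove pattern whose mode has a closed form, and prove that its first-order radiation loss is exponentially small. The sidewall loss per round trip vanishes linearly with the etch depth, while the coupling per round trip stays fixed. To leading order in the etch depth, and including roughness and absorption, we obtain $C\approx1\times10^3$ as grown and $C\approx1\times10^6$ after polishing, with $g/2\pi=0.8$–$1.4$ GHz. A standing-wave tweezer traps the atom 100 nm above the flat side of the membrane. These results are analytical projections; no device was fabricated or simulated.

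## I. Introduction

The coherence of an atom-photon interface is measured by the single-atom cooperativity

$$C=\frac{4g^2}{\kappa\gamma}=\frac{3\lambda^3}{4\pi^2}\frac{Q}{V_{\rm m}},\tag{1}$$

where $g$ is the coupling rate, $\kappa=\omega/Q$ the photon loss rate, $\gamma$ the free-space atomic decay rate, and $V_{\rm m}$ the mode volume at the atom. Chang, Fields, Kim and Hung [1] combined a large $Q/V_{\rm m}$ with full optical access by placing microrings on a transparent membrane. Their measured $Q=3.2\times10^5$ corresponds to $C\approx25$. Optimizing the ring gave $C\approx46$ with their as-grown roughness and $C\approx536$ with improved surfaces. In the second case the remaining losses come from the sidewalls and the bend, so further polishing does not help.

Later work on this platform achieved efficient fiber coupling [2] and ensemble trapping [3]. A single atom has now been trapped on a planar microring with a cooperativity above one [4], and gallium nitride rings have been designed with projected values up to 78 [5]. Measured cooperativities reach several tens at a photonic crystal cavity [6] and $125\pm13$ in a Fabry-Perot cavity holding an atom array [7]. Much larger values have been computed for atoms inside photonic crystals: of order $10^4$ in Ref. [8], and $1.3\times10^6$ in Ref. [9]. The last is the largest projection we know for a planar atom-trapping device. As far as we know, it refers to the nominal, smooth geometry. Such cavities concentrate the field at fully etched walls, which makes them sensitive to edge roughness.

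Our design uses several established ideas. Circular Bragg gratings confine cylindrical waves [10–12], and partially etched ones are used to collect light from quantum dots [13]. Radiation is reduced by keeping Fourier components out of the light cone [14,15]. Low sidewalls reduce scattering in waveguides [16].

In this paper we show that a shallow radial resonator has no fixed sidewall limit on $C$. We construct a groove pattern with an explicit mode and an explicit bound on its first-order radiation. We then derive $C$ as a function of roughness and etch depth, and show that the mode volume is within a constant factor of the smallest possible at that depth. The projections exceed the two optima of Ref. [1] by factors of about 20 and 1800.

## II. Overview of the platform

The resonator is a suspended Si$_3$N$_4$ film of permittivity $\epsilon=4$. Following Ref. [1], we take $\lambda=894$ nm, $\gamma/2\pi=4.6$ MHz and an atom at $z_{\rm a}=100$ nm, and we use the full reduced dipole moment. Lengths without units are expressed in $1/k=\lambda/2\pi$.

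A mean thickness $t=87.7$ nm gives the fundamental transverse-magnetic (TM) mode an effective index $N=\sqrt{17}/4$. Its field decays in vacuum as $e^{-sz}$ with $s=1/4$. The face next to the atom is flat. The other face is displaced outward from its mean plane by

$$\eta(\rho)=\frac h2\,{\rm sgn}\sin[2N\rho+\varphi(\rho)],\qquad \varphi(\rho)=2(1+a)\arctan(\tanh\mu\rho).\tag{2}$$

Here $h$ is the etch depth, $a>0$ is a design parameter, and $\mu=K/a$. The Bragg coupling constant is $K=0.02246\,h$ (Appendix A). Equation (2) describes a central mesa of radius 217 nm, surrounded by grooves and ridges 217 nm wide. It requires one etch step, and in the designs below the pitch varies by less than 0.6%.

To leading order in $h$, the film supports a rotationally symmetric mode with $E_z=N\psi e^{-sz}$ above the flat face, where

$$\psi={\rm Re}\{u(\rho)[J_0(N\rho)+iJ_1(N\rho)]\},\qquad u=(\cosh\mu\rho-i\sinh\mu\rho)^{-a}.\tag{3}$$

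Its effective round-trip length is

$$\ell=2\int_0^\infty|u|^2d\rho=\frac{\xi_a}{K},\qquad \xi_a=\frac a2\,{\rm B}\!\left(\frac a2,\frac12\right),\tag{4}$$

where B is the beta function. For $a=1/2,\,1,\,3/2$ one has $\xi_a=1.311,\,1.571,\,1.797$.

Let $\mathcal L$ be the fraction of the power lost per round trip. An atom on the axis then has

$$C=\frac{4F}{\mathcal L},\qquad F=0.841,\tag{5}$$

where $F\gamma$ is its emission rate into the TM mode of the unpatterned film.

The size of the resonator does not enter $F$, because a cylindrical wave returns to the same focus however far it has traveled. Halving $h$ doubles $\ell$, but it divides the edge scattering per unit length by four. The edge contribution to $\mathcal L$ is therefore proportional to $h$.

## III. Optical losses and projected performance

### A. Fabrication limits

We use the Gaussian roughness statistics of Ref. [1], with rms amplitude $\sigma$ and correlation length $L$ for the etched edges (e) and the top and bottom faces (t, b). That work gives two sets of values $(\sigma_{\rm e},L_{\rm e},\sigma_{\rm t},L_{\rm t},\sigma_{\rm b},L_{\rm b})$:

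- as grown, $(2,60,1.4,73,1.6,84)$ nm;
- polished, $(1.4,39,0.1,10,0.1,10)$ nm.

We assume that different surfaces and edges are statistically independent, and that the groove floors keep the roughness of the etched face. With $\Lambda=\lambda/2N=434$ nm the grating period, roughness enters through

$$S_{\rm f}=\pi(\sigma_{\rm t}^2L_{\rm t}^2+\sigma_{\rm b}^2L_{\rm b}^2),\qquad S_{\rm e}=\frac{2\sqrt\pi\,\sigma_{\rm e}^2L_{\rm e}}{\Lambda}.\tag{6}$$

As grown, $S_{\rm f}=8.96\times10^4$ nm$^4$ and $S_{\rm e}=1.96$ nm$^2$. After polishing, $S_{\rm f}=6.28$ nm$^4$ and $S_{\rm e}=0.625$ nm$^2$.

Appendix C gives the power attenuation coefficient

$$\alpha=0.02714\,k^5\,(S_{\rm f}+S_{\rm e}h^2+S_{\rm abs}),\qquad \mathcal L=\alpha\ell.\tag{7}$$

It includes scattering into free space and into both guided polarizations. Its roughness part is an upper bound within first-order scattering theory for the film. The term $S_{\rm abs}=8.87\ {\rm nm}^4\times(10^8/Q_{\rm a})$ represents bulk absorption. We use the material quality factor $Q_{\rm a}=10^8$ estimated in Ref. [1].

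The grooves could also radiate without any roughness. Equation (2) suppresses this because its phase is an odd analytic function of $\rho$. We prove in Appendix C that the first-order radiation loss of the mode (3) obeys

$$\mathcal L_{\rm rad}\le4.5\times10^3\;2^a\exp\!\left[-\frac{\pi(N-1)}{2\mu}\right].\tag{8}$$

This is below 0.1% of $\mathcal L$ for every design in Table I. Ending the grating at radius $10/K$ adds less than 0.4%. That radius is 0.45, 0.90 and 1.8 mm for $h=20$, 10 and 5 nm, so the first two designs fit the 2 mm wide window of Ref. [1].

### B. $Q/V_{\rm m}$ optimization

Combining Eqs. (4), (5) and (7) gives our main result,

$$\boxed{\;C=\frac{2.785\,h}{\xi_a\,k^3\,(S_{\rm f}+S_{\rm abs}+S_{\rm e}h^2)}\;}\tag{9}$$

At fixed $a$, its maximum is

$$C_{\max}=\frac{1.39}{\xi_ak^3\sqrt{(S_{\rm f}+S_{\rm abs})S_{\rm e}}}\qquad\text{at}\qquad h=\sqrt{\frac{S_{\rm f}+S_{\rm abs}}{S_{\rm e}}}.\tag{10}$$

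Thus $C_{\max}$ keeps growing as the film improves, even if the edge roughness is unchanged. For the polished parameters the best depth is 4.9 nm. For the as-grown parameters the formal optimum lies outside the shallow regime, and we stop at 20 nm.

**Table I.** Projections for $z_{\rm a}=100$ nm, without an output coupler. The ring entries are those reported in Ref. [1].

| Resonator | Roughness | $h$ (nm) | $a$ | $\ell$ (µm) | $V_{\rm m}$ (µm³) | $g/2\pi$ (GHz) | $Q$ | $C$ |
|---|---|---|---|---|---|---|---|---|
| Optimized ring | as grown | – | – | – | – | – | – | 46 |
| Design 1 | as grown | 20 | 3/2 | 81 | 10.1 | 1.44 | $1.8\times10^5$ | $9.9\times10^2$ |
| Optimized ring | polished | – | – | – | 523 | 0.20 | $4.5\times10^6$ | 536 |
| Design 2 | polished | 10 | 1 | 142 | 17.7 | 1.09 | $2.1\times10^8$ | $6.6\times10^5$ |
| Design 3 | polished | 5 | 1/2 | 236 | 29.5 | 0.84 | $5.4\times10^8$ | $9.9\times10^5$ |

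Design 1 needs a lower $Q$ than has already been measured on the ring platform. Designs 2 and 3 have far higher $Q$, but a large gain survives additional loss. For design 2:

- tripling the rms roughness of the groove floors lowers $C$ by 14%;
- a hundredfold larger absorption leaves $C=5\times10^4$;
- capping $Q$ at the ring value $4.5\times10^6$ leaves $C=1.4\times10^4$.

For comparison with smooth simulated cavities, we set the roughness to zero and keep the absorption. Design 3 then gives $C=3.5\times10^6$, above the value of Ref. [9]. With roughness it is slightly below that value. Roughness is, however, much more costly for deep walls. As an illustration, take a wall of length $l=1$ µm and height $H=200$ nm that has the polished edge roughness and carries the same field as the atom. Treated as a line of dipoles in vacuum, it alone limits $C$ to

$$\frac{(6\pi/k^3)^2}{(\epsilon-1)^2\sqrt\pi\,\sigma_{\rm e}^2L_{\rm e}H^2l}\approx6\times10^4.$$

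Other shallow patterns cannot reduce the mode volume much further. Within the guided-mode equation of Appendix A, every relief with $|\eta|\le h/2$ on this film, of any symmetry, satisfies

$$V_{\rm m}\ge\frac{V_{\rm m}^{\rm design}}{2.54\,\xi_a}.\tag{11}$$

For design 3 the denominator is 3.3.

### C. Range of validity and tolerances

Equation (9) is a leading-order result in $kh$, which ranges from 0.035 to 0.14 in Table I. Its coefficients have relative corrections of order $kh$, up to logarithms. There are four further limitations.

*Higher-order radiation.* Far from the axis, repeated diffraction produces radial wavenumbers near odd multiples of $N$, all outside the light cone. Near the axis we expect a residual loss of order $(kh)^4$, whose coefficient we have not calculated. For scale, a central scatterer of polarizability volume $\zeta h^2/k$ adds $0.011\zeta^2(kh)^4$ to $\mathcal L$. Halving $C$ would require $\zeta\approx28$, 4 and 14 in designs 1, 2 and 3.

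*Density of final states.* Scattered light is assigned the density of states of the unpatterned film. A grating with round-trip amplitude $r_m$ multiplies the emission into partial wave $m$ by $(1-|r_m|^2)/|1-r_m|^2$, which averages to one over the phase of $r_m$. Equation (7) is this average and does not describe accidental resonances.

*Circularity.* An elliptical distortion mixes the mode with higher partial waves. For design 2, Appendix A estimates a 10% reduction of $C$ at a fractional distortion of $6\times10^{-6}$. About 40% of $C$ remains at a distortion of $10^{-4}$.

*Effects outside the model.* We omit adsorbates, protective coatings, membrane vibrations, long-range thickness variations and correlated errors in groove placement.

## IV. Atom trapping in the near field of the membrane

### A. Standing-wave tweezer

Two phase-locked, linearly polarized beams at $\lambda_{\rm r}=935.3$ nm illuminate the membrane from opposite sides. Their amplitudes and phase are chosen to form a pure standing wave with a node on the etched face. The grooves then do not diffract the trap light, to first order in $h$ and in the paraxial approximation. The field is real, so there is no vector light shift.

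For our film thickness, the first antinode lies at $z_0=103.0$ nm above the flat face (Appendix B). The potential is

$$U=-U_0\,e^{-2\rho^2/w^2}\cos^2[k_{\rm r}(z-z_0)]-\frac{C_4}{z^3(z+\bar\lambda)},\tag{12}$$

with $k_{\rm r}=2\pi/\lambda_{\rm r}$. We use the waist $w=1.2$ µm and the bulk Casimir-Polder parameters of Ref. [1], namely $C_4/k_{\rm B}=0.0128$ µK µm$^4$ and $\bar\lambda=136$ nm.

Powers of 5.8 mW from above and 16 mW from below give $U_0/k_{\rm B}=7$ mK. The minimum is then at $z=100$ nm. The barrier toward the surface exceeds 0.34 mK, compared with 0.13 mK for the evanescent-field trap of Ref. [1]. The trap frequencies are $(\omega_\rho,\omega_z)=2\pi\times(176,930)$ kHz. Thermal motion at 15 µK lowers the mean cooperativity by about 4%.

### B. Trap loading and multiple atoms

Sweeping the relative phase of the beams produces an optical conveyor belt, a method already used to deliver atoms to a membrane [17]. Moving both beams sideways preserves the node condition, so an atom can also be transported at constant height.

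Further atoms can be placed on the circular antinodes of the mode. By Eq. (3), their cooperativity is

$$C(\rho)\simeq C(0)\,\frac{2|u(\rho)|^2}{\pi N\rho}.\tag{13}$$

In design 2, the first hundred circles all have $C>800$. Their total length is 14 mm, compared with the 0.1 mm circumference of the polished ring with $C\approx536$.

## V. Conclusion and outlook

A shallow radial grating separates the strength of the atom-light coupling from the height of the etched walls. With the roughness parameters of Ref. [1], it raises the projected cooperativity at 100 nm from 46 to about $10^3$, and from 536 to about $10^6$. The atom faces a flat, transparent surface and can be held there by free-space beams.

Two tasks remain before fabrication. A full-wave calculation should determine the higher-order radiation from the central mesa. An output coupler must also convert the cylindrical wave transmitted by a shortened grating into a beam or fiber mode. As for a ring, critical coupling will halve $C$.

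## Appendix A: Electric field profile and mode mixing

### 1. Mode of the unpatterned film

We set $k=c=1$ and write $p^2=\epsilon-N^2$. The fundamental TM mode obeys $\tan(pt/2)=\epsilon s/p$ with $s^2=N^2-1$. For $s=1/4$ this gives $p=1.7139$ and $t=0.6163$. Since $\sqrt3\,t<\pi$, the film guides one TM mode and one transverse-electric (TE) mode.

Normalize the magnetic field $H(z)$ to one on the faces. Direct integration gives

$$I\equiv\int\frac{H^2}{\epsilon(z)}dz=\frac1s+\frac{s}{p^2}+\frac{t}{2\epsilon}\left(1+\frac{\epsilon^2s^2}{p^2}\right)=4.188,\tag{A1}$$

$$n_gNI=\int\epsilon(z)|\mathbf E|^2dz=\int H^2dz=\frac1s+\epsilon\left(I-\frac1s\right)=4.7535.\tag{A2}$$

The group index is therefore $n_g=1.101$. We use units in which a unit-amplitude wave has energy $n_gNI$ per unit area and carries power $NI$ per unit width.

Just outside a face, a wave with in-plane direction $\hat{\mathbf q}$ has electric field $\mathbf e=N\hat{\mathbf z}\mp is\hat{\mathbf q}$. The vacuum contributes $(N^2+s^2)/s=4.5$ to Eq. (A2). The part inside the film is thus $W=0.2535$.

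### 2. Mode of the radial grating

To first order, moving a dielectric boundary outward by $\eta$ is equivalent to adding a polarization sheet [18]

$$\mathbf P=(\epsilon-1)\,\eta\,(\mathbf E_\parallel+\hat{\mathbf z}E_z/\epsilon),\tag{A3}$$

with the sheet and the field both taken on the vacuum side. The TM pole of the film's Green tensor is $\mathbf e\mathbf e^\dagger/[I(q^2-N^2)]$. The Fourier transform of the guided amplitude therefore satisfies

$$(q^2-N^2)\hat\psi(\mathbf q)=\frac{\epsilon-1}{I}\int\frac{d^2q'}{(2\pi)^2}\,\hat\eta(\mathbf q-\mathbf q')\left(\frac{N^2}{\epsilon}+s^2\,\hat{\mathbf q}\cdot\hat{\mathbf q}'\right)\hat\psi(\mathbf q').\tag{A4}$$

The bracket equals $f=21/64$ for forward scattering and $b=13/64$ for backward scattering. As a check, a uniform $\eta$ gives $dN^2/dt=(\epsilon-1)f/I=0.2350$, which agrees with differentiating the dispersion relation.

For $N\rho\gg1$, write $\psi=\sqrt{2/\pi N\rho}\;{\rm Re}(ue^{i\phi})$ with $\phi=N\rho-\pi/4$. The relief has zero mean, and its fundamental harmonic is $(2h/\pi)\cos(2\phi+\varphi)$. The phase-matched terms of Eq. (A4) give

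$$u'=iKe^{i\varphi}u^*,\qquad K=\frac{(\epsilon-1)\,b\,h}{2\pi NI}=0.02246\,h.\tag{A5}$$

For $\rho\ll1/K$ the grating has had negligible effect, and regularity requires $\psi\propto J_0(N\rho)$. We can therefore take $u(0)=1$.

Define $D=\cosh\mu\rho-i\sinh\mu\rho$ and $\tilde D=\cosh\mu\rho+i\sinh\mu\rho$. Then $D'=-i\mu\tilde D$ and $e^{i\varphi}=(\tilde D/D)^{1+a}$. For $u=D^{-a}$, both sides of Eq. (A5) equal $iK\tilde D D^{-1-a}$, so this is an exact decaying solution. Equation (3) joins the small- and large-radius forms. Integrating $|u|^2=(\cosh2\mu\rho)^{-a}$ gives Eq. (4).

### 3. Atom-photon coupling

Averaging over the radial oscillation gives $\|\psi\|^2\equiv\int|\psi|^2d^2r=\ell/N$. The stored energy is thus $n_gI\ell$. The outgoing half of $J_0(N\rho)$ has squared amplitude $1/(2\pi N\rho)$ and carries power $I$. We define $\mathcal L$ as the lost power divided by $I$. Then

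$$Q=\frac{n_g\ell}{\mathcal L},\qquad V_{\rm m}=\frac{n_gI\ell}{N^2}\,e^{2sz_{\rm a}}.\tag{A6}$$

In these units Eq. (1) reads $C=6\pi Q/V_{\rm m}$. This gives Eq. (5), with

$$F=\frac{3\pi N^2}{2I}\,e^{-2sz_{\rm a}}=1.1954\times0.7037=0.841.$$

The coupling rates in Table I follow from $g^2=3\lambda^3\omega\gamma/(16\pi^2V_{\rm m})$.

### 4. Lower bound on the mode volume

Let $\psi$ be any square-integrable solution of Eq. (A4) with $|\eta|\le h/2$. The map $\hat\psi\mapsto\hat{\mathbf q}\hat\psi$ preserves the norm. The operator on the right of Eq. (A4) therefore has norm at most $M_0=(\epsilon-1)fh/2I$, and

$$\int\frac{d^2q}{(2\pi)^2}\,[(q^2-N^2)^2+M_0^2]\,|\hat\psi|^2\le2M_0^2\|\psi\|^2.$$

Also,

$$\int\frac{d^2q}{(2\pi)^2}\,\frac{1}{(q^2-N^2)^2+M_0^2}\le\frac1{4M_0}.$$

The Cauchy-Schwarz inequality now gives $\|\psi\|^2\ge(2/M_0)|\psi(\mathbf r)|^2$ at every point. Our mode has $\|\psi\|^2/|\psi(0)|^2=\ell/N$. This exceeds $2/M_0$ by the factor $(\pi/2)(f/b)\xi_a<2.54\,\xi_a$, which proves Eq. (11).

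### 5. Estimate of mode mixing

Let a change $\delta\varphi$ of the grating phase shift the resonant wavenumber by $\delta N$ and the envelope by $\delta u$. Adding the detuning term $i\,\delta N\,u$ to Eq. (A5) and linearizing gives

$$[{\rm Im}(u^*\delta u)]'=\delta N|u|^2+\tfrac12\delta\varphi\,(|u|^2)'.$$

The left side integrates to zero. The round-trip phase shift is therefore $\ell\,\delta N=-\int_0^\infty\delta\varphi\,(|u|^2)'d\rho$.

For an even partial wave $m$, the large-argument Bessel phase is equivalent to $|\delta\varphi|=m^2/N\rho$. With $a=1$ this gives an offset $\Delta_m=2.33\,m^2K/N$, so $\Delta_2=0.014$ in design 2.

A distortion $\rho\to\rho(1+e\cos2\theta)$ adds a phase $N\ell e\cos2\theta$. The angular amplitude then obeys a Mathieu equation with parameter $q_{\rm M}=2N\ell e/\Delta_2$. Only its $m=0$ part contributes to $E_z$ on the axis. The weight of that part is approximately $1-q_{\rm M}^2/8$ for small $q_{\rm M}$, and $\sqrt{2/\pi}\,q_{\rm M}^{-1/4}$ for large $q_{\rm M}$. These limits give the tolerances in Sec. III C.

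## Appendix B: Light shift in the standing-wave trap

Let $x$ be the height above the mean etched face, and let $n=2$. The trap field is

$$E=\begin{cases}A\sin k_{\rm r}x&\text{below the film},\\ (A/n)\sin nk_{\rm r}x&\text{inside},\\ A'\cos k_{\rm r}(z-z_0)&\text{above}.\end{cases}$$

We match $E$ and its derivative on the flat face, where $nk_{\rm r}t=1.178$. This gives

$$k_{\rm r}z_0=\frac\pi2-\arctan\frac{\tan nk_{\rm r}t}{n}=0.692,\qquad \frac{A'^2}{A^2}=\cos^2nk_{\rm r}t+\frac{\sin^2nk_{\rm r}t}{n^2}=0.360.$$

The first relation gives $z_0=103.0$ nm. The second is the ratio of the top and bottom beam powers.

For a top beam of power $P$, the antinode intensity is $8P/\pi w^2$. The scalar polarizability of 3033 a.u. [1] then gives $U_0/k_{\rm B}=1.21$ mK per mW.

At $z=100$ nm the surface force is $k_{\rm B}\times1.86$ mK/µm. It balances the optical force $U_0k_{\rm r}\sin[2k_{\rm r}(z_0-z)]$ when $U_0/k_{\rm B}=7$ mK. On the axis, $(U+U_0)/k_{\rm B}$ is $-52$ µK at 100 nm and $+298$ µK at 50 nm, which bounds the barrier from below.

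The curvatures at the minimum are $k_{\rm B}\times550$ mK/µm$^2$ axially and $4U_0/w^2$ radially. At temperature $T$, the radial spread is $\langle\rho^2\rangle=w^2k_{\rm B}T/2U_0$. It lowers $C$ by the fraction $N^2k^2\langle\rho^2\rangle/2$, which is 0.04 at 15 µK.

## Appendix C: Losses in the radial resonator

### 1. Radiation from the ideal grating

To leading order, the fields on the etched face are $E_z=N\psi_0$ and $E_\rho=\pm s\psi_1$. Here $\psi_0$ and $\psi_1$ are the real and imaginary parts of $u\,[J_0(N\rho)+iJ_1(N\rho)]$. Radiation with in-plane wavenumber $q\le1$ is determined by

$$M_j(q)=\int_0^\infty\eta\,\psi_j\,J_j(q\rho)\,\rho\,d\rho,\qquad j=0,1.$$

**Bound on the source.** Put $\Theta=2N\rho+\varphi$ and expand

$$\eta=\frac{2h}{\pi}\sum_{n\ {\rm odd}}\frac{\sin n\Theta}{n}.$$

The partial sums are uniformly bounded and $u$ decays exponentially, so we may integrate term by term. Under $\rho\to-\rho$, the phase $\Theta$ is odd and $\psi_jJ_j$ is even. Each integrand is therefore even, and

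$$M_j=\frac h\pi\sum_{n\ {\rm odd}}\frac1n\,{\rm Im}\int_{-\infty}^{\infty}e^{in\Theta}\,\psi_j\,J_j(q\rho)\,\rho\,d\rho.\tag{C1}$$

For complex $\rho=x+iy$,

$$|D|^2=\cosh2\mu x+\sin2\mu y,\qquad|\tilde D|^2=\cosh2\mu x-\sin2\mu y.$$

The function $\psi_j$ continues as a combination of $D^{-a}(J_0+iJ_1)$ and $\tilde D^{-a}(J_0-iJ_1)$, with coefficients of modulus $1/2$. Consider the strip $0\le y\le y_0=\pi/4\mu$. There $|e^{i\varphi}|\le1$. The products $e^{i\varphi}D^{-a}$ and $e^{i\varphi}\tilde D^{-a}$ are analytic inside the strip and continuous up to its boundary. Both are bounded by

$$|D|^{-a}\le2^{a/2}e^{-K|x|}.$$

We may therefore move the contour in Eq. (C1) to $y=y_0$.

An entire function of exponential type $\tau$ that is bounded by one on the real axis is bounded by $e^{\tau|{\rm Im}z|}$ everywhere [19]. Applied to $zJ_j(z)^2$ with $\tau=2$, this gives $|J_j(z)|\le e^{|{\rm Im}z|}/\sqrt{|z|}$ for $j=0,1$.

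On the shifted contour, the $n$th integrand is thus at most

$$\frac{2\cdot2^{a/2}}{\sqrt{Nq}}\;e^{-K|x|}\;e^{-(2nN-N-1)y_0}.$$

We integrate over $x$ and sum over $n$, using $4h/\pi K=56.7$. For $y_0\ge2$ the result is

$$|M_j(q)|\le\frac{M_*}{\sqrt q},\qquad M_*=57\cdot2^{a/2}\,e^{-(N-1)y_0}.\tag{C2}$$

All designs in Table I have $y_0>300$.

**Radiated power.** By reciprocity, the power per solid angle is $|\int\mathbf P\cdot\mathbf E_{\rm in}\,d^2r|^2/16\pi^2$. Here $\mathbf E_{\rm in}$ is the total field of a unit plane wave incident on the film from that direction. Only $p$ polarization contributes, by symmetry.

Let $v=\sqrt{1-q^2}$. Let $P_z$ and $P_\rho$ be the Fourier amplitudes of the sheet (A3), so that $|P_z|=2\pi(\epsilon-1)N|M_0(q)|/\epsilon$ and $|P_\rho|=2\pi(\epsilon-1)s|M_1(q)|$. With $A_\pm=qP_z\pm vP_\rho$, the overlaps for the two sides of the film are $A_++r_pA_-$ and $t_pA_-$. Since $|r_p|^2+|t_p|^2=1$, their squared moduli sum to at most $4(q^2|P_z|^2+v^2|P_\rho|^2)$. Hence

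$$\mathcal L_{\rm rad}\le\frac{2\pi(\epsilon-1)^2M_*^2}{I}\int_0^1\left(\frac{qN^2}{\epsilon^2}+\frac{v^2s^2}{q}\right)dv=\frac{\pi^2(\epsilon-1)^2}{2I}\left(\frac{N^2}{\epsilon^2}+s^2\right)M_*^2.$$

The coefficient of $M_*^2$ is 1.37, which proves Eq. (8). The exponent in Eq. (8) has magnitude 23.0 for design 1 and 30.6 for designs 2 and 3.

### 2. Absorption and leakage

With ${\rm Im}\,\epsilon=\epsilon/Q_{\rm a}$, the absorbed power is $W\|\psi\|^2/Q_{\rm a}$. This corresponds to

$$\alpha_{\rm abs}=\frac{W}{NIQ_{\rm a}}=\frac{0.0587}{Q_{\rm a}}.\tag{C3}$$

If the grating ends at $\rho=R$, the incoming amplitude must vanish there. The growing solution that cancels it doubles the outgoing amplitude. The transmitted fraction is thus $4|u(R)|^2\le2^{a+2}e^{-2KR}$, which is below $2.4\times10^{-8}$ for $KR=10$ and $a\le3/2$.

### 3. Surface scattering loss

In the volume-current method [20], the mean scattered power is an integral of the roughness spectrum against a nonnegative weight. Replacing the spectrum by its maximum therefore gives an upper bound. For a correlation function $\sigma^2e^{-r^2/L^2}$, the maximum is $\pi\sigma^2L^2$ on a face and $\sqrt\pi\sigma^2L$ along an edge.

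A displaced edge adds or removes a strip of height $h$, and the edge length per unit area is $2/\Lambda$. Neighboring edges sample opposite phases of the intensity standing wave, so its modulation cancels between them. Faces and edges together thus act as white roughness of strength $S=S_{\rm f}+S_{\rm e}h^2$.

A unit dipole just outside the film emits power $F_\parallel/6\pi$ or $F_\perp/6\pi$, where $F_{\parallel,\perp}$ are its Purcell factors. Equation (A3) then gives

$$\alpha_{\rm sc}\le\frac{(\epsilon-1)^2S}{6\pi NI}\left(s^2F_\parallel+\frac{N^2}{\epsilon^2}F_\perp\right).\tag{C4}$$

Separating the guided poles from the radiation continuum in the planar Green tensor [21] gives

$$F_\perp=\frac{3\pi N^2}{2I}+1+\frac32\int_0^1(1-v^2)\,{\rm Re}\,r_p\,dv,$$

$$F_\parallel=\frac{3\pi}{4}\left(\frac{s^2}{I}+\frac1{I_E}\right)+1+\frac34\int_0^1{\rm Re}(r_s-v^2r_p)\,dv.$$

The TE mode obeys $\tan(p_Et/2)=s_E/p_E$ with $p_E^2+s_E^2=3$, so $s_E=0.792$. Its normalization is $I_E=3(t/2+1/s_E)/p_E^2=1.986$. The guided contributions to $F_\perp$ and $F_\parallel$ are therefore 1.195 and 1.221.

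The film's reflection coefficient is $r=r_0(1-e^{2i\delta})/(1-r_0^2e^{2i\delta})$. Here $r_0$ is the single-interface coefficient and $\delta=t\sqrt{3+v^2}$. Hence

$${\rm Re}\,r=\chi\,\frac{2r_0}{1+r_0^2},\qquad \chi=\frac{(1+r_0^2)^2\sin^2\delta}{(1-r_0^2)^2+4r_0^2\sin^2\delta}.$$

For our film, $0.76\le\sin^2\delta\le\chi\le1$. For the two polarizations, the factor $2r_0/(1+r_0^2)$ equals

$$G_s=-\frac{3}{3+2v^2},\qquad G_p=\frac{15v^2-3}{17v^2+3}.$$

The function $G_p$ changes sign at $v_B=1/\sqrt5$. The required integrals are elementary:

$$\int_0^1G_s\,dv=-0.8386,\qquad\int_0^{v_B}(1-v^2)G_p\,dv=-0.2429,\qquad\int_{v_B}^1(1-v^2)G_p\,dv=0.0720.$$

In addition, $-\int_0^1v^2\,{\rm Re}\,r_p\,dv\le v_B^3/3<0.030$. It follows that

$$F_\perp\le2.196+\tfrac32(0.0720-0.76\times0.2429)<2.03,$$

$$F_\parallel\le2.222+\tfrac34(0.030-0.76\times0.8386)<1.77.$$

Inserting these bounds in Eq. (C4) gives the coefficient 0.02714. Adding Eq. (C3) yields Eq. (7).

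## References

1. T.-H. Chang, B. M. Fields, M. E. Kim, and C.-L. Hung, Optica **6**, 1203 (2019); arXiv:1905.10978.
2. T.-H. Chang, X. Zhou, M. Zhu, B. M. Fields, and C.-L. Hung, Appl. Phys. Lett. **117**, 174001 (2020).
3. X. Zhou, H. Tamura, T.-H. Chang, and C.-L. Hung, Phys. Rev. X **14**, 031004 (2024).
4. Y. Margalit *et al.*, arXiv:2605.09532 (2026).
5. A. Liu *et al.*, arXiv:2205.12153 (2022).
6. P. Samutpraphoot *et al.*, Phys. Rev. Lett. **124**, 063602 (2020).
7. J. Ye *et al.*, arXiv:2607.04090 (2026).
8. B. Lev, K. Srinivasan, P. Barclay, O. Painter, and H. Mabuchi, arXiv:quant-ph/0402093 (2004).
9. A. Crookes, B. Yuen, S. M. Hanham, and A. Demetriadou, arXiv:2410.21977 (2024).
10. T. Erdogan and D. G. Hall, J. Appl. Phys. **68**, 1435 (1990).
11. J. Scheuer and A. Yariv, J. Opt. Soc. Am. B **20**, 2285 (2003).
12. J. Scheuer, W. M. J. Green, G. A. DeRose, and A. Yariv, Appl. Phys. Lett. **86**, 251101 (2005).
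13. M. Davanço, M. T. Rakher, D. Schuh, A. Badolato, and K. Srinivasan, Appl. Phys. Lett. **99**, 041102 (2011).
14. K. Srinivasan and O. Painter, Opt. Express **10**, 670 (2002).
15. Y. Akahane, T. Asano, B.-S. Song, and S. Noda, Nature **425**, 944 (2003).
16. J. F. Bauters *et al.*, Opt. Express **19**, 3163 (2011).
17. M. E. Kim, T.-H. Chang, B. M. Fields, C.-A. Chen, and C.-L. Hung, Nat. Commun. **10**, 1647 (2019).
18. S. G. Johnson *et al.*, Phys. Rev. E **65**, 066611 (2002).
19. R. P. Boas, *Entire Functions* (Academic Press, 1954), Chap. 6.
20. M. Borselli, T. J. Johnson, and O. Painter, Opt. Express **13**, 1515 (2005).
21. L. Novotny and B. Hecht, *Principles of Nano-Optics*, 2nd ed. (Cambridge University Press, 2012), Chap. 10.
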